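\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Var{\operatorname{Var}}

\title[A sharp comparison principle]{Real roots of random polynomials with general means: a sharp comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the expected number of real roots of random polynomials with independent coefficients of polynomial growth. Do's comparison principle determines this number up to $O(1)$ when the mean is much larger or much smaller than the noise, assuming $2+\epsilon$ moments. We prove an explicit formula, with error $O(1)$ on every interval, that assumes no relation between the mean and the noise. It requires $\E\,\xi^2\log^2(2+|\xi|)<\infty$. For i.i.d.\ noise this moment condition is necessary, and the range of growth exponents is optimal. We also show that Do's two conclusions hold under weaker domination hypotheses and with finite variance alone. In the centered case, we obtain $\frac2\pi\log n+C_\xi+o(1)$ for every Kac polynomial of finite variance.
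\end{abstract}
\maketitle

\section{Introduction and statement of results}

Consider a random polynomial
$$p_n(t)=a_0+a_1t+\dots+a_nt^n$$
with independent real coefficients of finite variance. We ask how the means of the $a_j$ affect the expected number of real roots. For centered i.i.d.\ coefficients this number is asymptotic to $\frac2\pi\log n$, by work of Kac \cite{Kac} in the Gaussian case and of Ibragimov and Maslova \cite{IM} in general. Building on the universality method of Tao and Vu \cite{TV}, H.~Nguyen, O.~Nguyen and Vu \cite{NNV} showed that the error is bounded, and Do, O.~Nguyen and Vu \cite{DOV} treated coefficients of polynomial growth. Lam and O.~Nguyen \cite{LN}, extending \cite{DHV}, proved that the error converges. These results on bounded errors all assume a moment of order $2+\epsilon$.

In the non-centered case, Ibragimov and Maslova \cite{IM} found that a common nonzero mean removes half of the real roots. Do \cite{Do} explained this by a comparison principle: there are few roots where the mean dominates the noise, and the mean can be ignored where the noise dominates. Versions for the variance and the central limit theorem were recently obtained by Do, N.~Nguyen and O'Rourke \cite{DNO}; see also \cite{Ng}. These papers assume $2+\epsilon$ moments and one of the two kinds of domination. In \cite{Do}, a relation between the mean and the noise is needed already for the reduction to Gaussian coefficients.

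Here we remove the domination hypothesis for the expectation and find the exact moment condition. Write $a_j=b_j+c_j\xi_j$, where $b_j,c_j$ are deterministic and the $\xi_j$ are independent with mean $0$ and variance $1$. All of these may depend on $n$.

\begin{condition}\label{cond}
There are constants $\rho>-1/2$, $A\ge0$, $C_0>0$, $N_0\in\mathbb N$ and a random variable $\xi_*\ge0$ with $\E\xi_*^2<\infty$ such that

(i) $\P(|\xi_j|>y)\le\P(\xi_*>y)$ for all $j$ and $y$;

(ii) $|c_j|\le C_0(1+j)^\rho$ and $|b_j|\le C_0(1+j)^\rho(1+\min(j,n-j))^A$ for all $j$;

(iii) $|c_j|\ge C_0^{-1}(1+j)^\rho$ for $N_0\le j\le n-N_0$.
\end{condition}

Part (i) holds for any i.i.d.\ sequence of variance $1$. We will sometimes also assume
\begin{equation}\label{e.mom}
\E\,\xi_*^2\log^2(2+\xi_*)<\infty .
\end{equation}
The hypotheses of \cite{Do} imply Condition~\ref{cond} with $A=0$ and $\P(\xi_*>y)=O(y^{-2-\epsilon})$, hence also \eqref{e.mom}. The basic examples are the hyperbolic weights
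\begin{equation}\label{e.hyp}
c_j=\sqrt{\nu(\nu+1)\cdots(\nu+j-1)/j!},\qquad \nu=2\rho+1>0 .
\end{equation}
The case $\nu=1$ gives the Kac weights $c_j=1$.

\subsection{Notational conventions}
$N_f(I)$ is the number of roots of $f$ in $I$, with multiplicity, and $N_f=N_f(\R)$. We set $N_f=0$ if $f\equiv0$. The symbols $O(\cdot)$, $\lesssim$, $\approx$ have their usual meaning. Constants may depend on the data in Condition~\ref{cond} and on fixed parameters, but never on $n$ or on the interval. We always take $n$ sufficiently large. The reciprocal polynomial is $p_n^*(t)=t^np_n(1/t)$. The letters $G,G_j,Z_j$ denote independent standard Gaussians, and $p_{n,G}$ is $p_n$ with each $\xi_j$ replaced by $G_j$.

\subsection{Statement of results}
Let $m_n=\E p_n$, $r_n=p_n-m_n$ and $\mathcal P=\Var r_n$. For $t\ne0$ define
$$u=\frac{m_n}{\sqrt{\mathcal P}},\qquad \gamma=\Big(\Var\Big[\Big(\frac{r_n}{\sqrt{\mathcal P}}\Big)'\Big]\Big)^{1/2},\qquad \dot u=\frac{u'}\gamma,\qquad \delta=1-\min\Big(|t|,\frac1{|t|}\Big)+\frac1n .$$
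Thus $u$ is the mean measured in standard deviations. We will see that $\gamma\approx1/\delta$ near $\pm1$. Put
$$\Psi(y)=\sqrt{\pi/2}\ \E|y+G|=e^{-y^2/2}+y\int_0^ye^{-z^2/2}\,dz .$$
Then $\Psi(y)\approx1+|y|$ and $1\le\Psi(y)\le1+y^2/2$. Fix any $\epsilon\in(0,1/4)$ and write $I_\epsilon=\{t\in I:\delta(t)\le\epsilon\}$.

\begin{theorem}[Comparison principle without domination]\label{t.main}
Assume Condition~\ref{cond} and \eqref{e.mom}. Then for every interval $I\subset\R$,
\begin{equation}\label{e.main}
\E N_{p_n}(I)=\frac1\pi\int_Ie^{-u^2/2}\,\Psi(\dot u)\,\gamma\,dt+O(1).
\end{equation}
\end{theorem}

The main term equals $\E N_{p_{n,G}}(I)$. This follows from the Kac--Rice formula \cite[Theorem 3.2]{AW}, since a Gaussian process of unit variance is independent of its derivative at the same point; compare \cite[Section 5]{EK}. Theorem~\ref{t.main} turns both halves of Do's principle into equivalences.

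\begin{corollary}\label{c.iff}
Assume Condition~\ref{cond} and \eqref{e.mom}.

(1) $\E N_{p_n}(I)=O(1)$ if and only if $\int_Ie^{-u^2/2}(1+|\dot u|)\gamma\,dt=O(1)$. This is the case if $|u|\ge\kappa\sqrt{\log|\log\delta|}$ on $I_\epsilon$ for a constant $\kappa>2$.

(2) $\E N_{p_n}(I)=\E N_{r_n}(I)+O(1)$ if and only if $\int_I(e^{-u^2/2}\Psi(\dot u)-1)\gamma\,dt=O(1)$.
\end{corollary}

Our second result needs no moment beyond the variance.

\begin{theorem}[Comparison principle with finite variance]\label{t.var}
Assume Condition~\ref{cond}, and let $I\subset\R$ be an interval.

(1) If $|u|\ge\kappa|\log\delta|^{1/2}$ on $I_\epsilon$ for a constant $\kappa>0$, then $\E N_{p_n}(I)=O(1)$.

(2) We always have $\ |\E N_{p_n}(I)-\E N_{r_n}(I)|\lesssim1+\int_{I_\epsilon}(u^2+\dot u^2)\gamma\,dt$.

(3) If the $\xi_j$ are identically distributed, then $\E N_{r_n}(I)=\frac1\pi\int_I\gamma\,dt+O(1)$. The error tends to $0$ as $\sup_I\delta\to0$, uniformly in $n$.
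\end{theorem}

Parts (1) and (2) contain the main theorem of \cite{Do}. That theorem assumes $2+\epsilon$ moments and imposes its hypotheses on an enlargement of $I$. In (1) it needs $\kappa$ large. In (2) it needs a bound on $m_n''$, together with bounds that amount near $\pm1$ to $|u|+|\dot u|\lesssim\phi(\delta)$, where $\phi\le1$ and $\int_{1/n}^\epsilon\phi(y)\,dy/y=O(1)$. Theorem~\ref{t.var} needs only $\int_{1/n}^\epsilon\phi(y)^2\,dy/y=O(1)$.

These results are sharp in the following ways. Below, ``unbounded'' refers to a sequence of degrees, means and intervals along which the data in Condition~\ref{cond} are fixed.

\begin{theorem}[Sharpness]\label{t.sharp}
\

(a) Take the weights \eqref{e.hyp} and any i.i.d.\ $\xi_j$ of mean $0$ and variance $1$ with $\E\,\xi_0^2\log^2(2+|\xi_0|)=\infty$. Then the error in \eqref{e.main} is unbounded, even with $A=0$.

(b) Theorem~\ref{t.main} is false for every $\rho\le-1/2$, even if $\E\xi_*^{5/2}<\infty$. When $-1<\rho\le-1/2$, it is false with $A=0$.

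(c) Even for Gaussian coefficients, $\kappa=2$ is not enough in Corollary~\ref{c.iff}(1), and $u^2+\dot u^2$ cannot be replaced in Theorem~\ref{t.var}(2) by $|u|^p+|\dot u|^p$ with $p>2$.

(d) In Theorem~\ref{t.var}(1), the threshold cannot be replaced by any function $\omega(\delta)=o(|\log\delta|^{1/2})$.
\end{theorem}

We give two applications. The first removes the $2+\epsilon$ moment assumption from the i.i.d.\ results of \cite{NNV,LN}.

\begin{corollary}\label{c.kac}
Let $p_n=\sum_{j\le n}\xi_jt^j$, where the $\xi_j$ are independent copies of a variable $\xi$ with mean $0$ and variance $1$. Then there is a constant $C_\xi$ such that
$$\E N_{p_n}=\frac2\pi\log n+C_\xi+o(1).$$
\end{corollary}

The second concerns means of the critical size $j^{\rho-1/2}$, where neither component dominates.

\begin{corollary}\label{c.crit}
Let $c_j=1$, $b_0=0$ and $b_j=\mu j^{-1/2}$ for $j\ge1$, with $\mu\in\R$ fixed. Under Condition~\ref{cond} and \eqref{e.mom},
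$$\E N_{p_n}=\frac{3+e^{-\pi\mu^2}}{2\pi}\log n+O(1).$$
\end{corollary}

\subsection{Outline of the paper}
Section~\ref{s.app} derives the corollaries. Section~\ref{s.local} states a comparison estimate on a single dyadic scale, which is proved in Sections~\ref{s.count}--\ref{s.swap}. The proof adds a small random affine function, applies the Kac--Rice formula to the resulting non-Gaussian polynomial, and swaps the coefficients inside a two-dimensional density. Large coefficients then contribute an error that is linear in their truncated moments, and this is what makes the moment conditions sharp. We sum over the scales in Section~\ref{s.proof} and prove Theorem~\ref{t.sharp} in Section~\ref{s.sharp}.

\section{Sample applications of the comparison principle}\label{s.app}

We use two facts proved below. By Lemma~\ref{l.count}, the number of roots outside a fixed neighborhood of $\pm1$ has bounded second moment. By Lemma~\ref{l.basic}, for large $k$,
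\begin{equation}\label{e.osc}
\int_{\{2^{-k}\le\delta\le2^{1-k}\}}\frac{1+|\dot u|}{(1+|u|)^{3/2}}\,\gamma\,dt\lesssim k .
\end{equation}
The first fact, applied to $p_{n,G}$, lets us restrict the integral in \eqref{e.main} to $I_\epsilon$, with $\epsilon$ as small as we like.

\begin{proof}[Proof of Corollary~\ref{c.iff}]
The equivalences follow from Theorem~\ref{t.main} for $p_n$ and $r_n$. Under the stated lower bound on $|u|$, \eqref{e.osc} shows that scale $k$ contributes $O(k^{1-\kappa^2/2}\log k)$ to the integral in (1). This is summable for $\kappa>2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.kac}]
The Gaussian case is in \cite{W,EK}, so it suffices to show that $D_n=\E N_{p_n}-\E N_{p_{n,G}}$ converges. Away from $\pm1$ we follow \cite{LN}. Michelen and Yakir \cite[Theorem 1.3]{MY} proved that, for nondegenerate i.i.d.\ coefficients with $\E\log(1+|\xi|)<\infty$, the series $p_\infty=\sum\xi_jz^j$ almost surely has no multiple zero in $0<|z|<1$.

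For all but countably many $a\in(0,1)$ we have $p_\infty(\pm a)\ne0$ almost surely. The multiplicity of $0$ as a root of $p_n$ is eventually constant. Hurwitz's theorem therefore shows that $N_{p_n}([-a,a])$ and $N_{p_n}([-a,a]\setminus\{0\})$ converge almost surely. Their expectations converge because the second moments are bounded. The second count has the same law as $N_{p_n}(\{|t|\ge1/a\})$. All of this applies to $p_{n,G}$ as well.

By Theorem~\ref{t.var}(3), the contribution of $\{a<|t|<1/a\}$ to $D_n$ is arbitrarily small for $a$ near $1$ and $n$ large. Hence $D_n$ is a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.crit}]
Put $\omega=\delta^{1/2}+(n\delta)^{-1/2}$, so that $\int_{\{\delta\le\epsilon\}}\omega\gamma\,dt=O(1)$. For $|t|\le1$ and $\delta\le\epsilon$, Lemma~\ref{l.basic} gives
$$|u|+|\dot u|\lesssim\delta^{1/2}(|m_n|+\delta|m_n'|)\lesssim1.$$
For $t=e^{-y}$ with $y\ge1/n$, comparison of sums with integrals gives $m_n=\mu\sqrt{\pi/y}\,(1+O(\omega))$ and $\mathcal P=(2y)^{-1}(1+O(\omega))$. The differentiated formulas hold with the same relative error. Thus $u=\mu\sqrt{2\pi}+O(\omega)$ and $\dot u=O(\omega)$ to the left of $1$.

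To the right of $-1$, the sums defining $m_n$ and $m_n'$ alternate and their terms are unimodal in size, so $|m_n|+\delta|m_n'|\lesssim1$. For the reciprocal polynomial, $|m_n^*|+\delta|(m_n^*)'|\lesssim n^{-1/2}\delta^{-1}$. Hence $|u|+|\dot u|\lesssim\omega$ on the other three one-sided neighborhoods of $\pm1$. On each of the four neighborhoods, $\frac1\pi\int\gamma\,dt=\frac1{2\pi}\log n+O(1)$ by \cite{EK}. Now apply Theorem~\ref{t.main}.
\end{proof}

\section{Dyadic scales: setup and main estimate}\label{s.local}

Counting real roots of $p_n$ amounts to counting roots in $[0,1]$ of the four polynomials $p_n(\pm t)$ and $(n+1)^{-\rho}p_n^*(\pm t)$, with endpoints omitted as appropriate. These substitutions change $p_n/\sqrt{\mathcal P}$ only by a sign and a change of variable. They therefore preserve $|u|$, $|\dot u|$, $\gamma\,|dt|$ and $\delta$.

Let $f$ be one of the four, and rename its coefficients so that $f=\sum(b_j+c_j\xi_j)t^j$, absorbing signs into $b_j$ and $c_j$. Put $\theta=\rho$ in the first two cases and $\theta=0$ in the others. Fix $q\in(2,3]$ with $q\rho>-1$. Condition~\ref{cond} gives
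\begin{equation}\label{e.coef}
\begin{gathered}
|c_j|\lesssim(1+j)^\theta\quad(j\le n/2),\qquad |c_j|\gtrsim(1+j)^\theta\quad(N_0\le j\le n/2),\\
\sum_{j>n/2}|c_j|^p\lesssim n^{p\theta+1}\quad(1\le p\le q),\qquad |b_j|\lesssim(1+j)^{A+|\rho|}.
\end{gathered}
\end{equation}
For the last bound we used $(n+1)/(n+1-j)\le1+j$.

Let $2^K\le n<2^{K+1}$. Partition $[0,1]$ into $J_k=[1-2^{1-k},1-2^{-k})$, $1\le k<K$, and $J_K=[1-2^{1-K},1]$. Fix $k$ and put $L=2^k$, so that $\delta\approx1/L$ on $J_k$. Parametrize $J_k$ by $t=1-2/L+|J_k|x$ with $x\in[0,1]$, and set
$$F(x)=L^{-\theta-1/2}f(t)=M(x)+R(x),\qquad R=\sum_j\xi_j\varphi_j,\qquad\varphi_j(x)=L^{-\theta-1/2}c_jt^j .$$
Let $\Omega$ be the complex disk $|x-\frac12|\le1$. For an interval $S\subset[0,1]$, define
$$w_j=\sup_\Omega|\varphi_j|,\qquad v_j(x)=(\varphi_j(x),\varphi_j'(x)),\qquad V(S)=\int_S\frac{|M'|}{(1+|M|)^{3/2}}\,dx .$$
We write $\|g\|_{C^i}=\max_{l\le i}\sup_{[0,1]}|g^{(l)}|$. Throughout, $k_0$ is a sufficiently large constant.

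\begin{lemma}\label{l.basic}
(i) We have $\sup_\Omega|M|\le L^C$, $|v_j|\lesssim w_j$ on $[0,1]$, $\E\|R\|_{C^2}^2\lesssim1$, and
$$\sum_jw_j^p\lesssim L^{1-p/2}\qquad(1\le p\le q).$$

(ii) Let $k\ge k_0$ and $\mathcal G=\mathbb Z\cap[L/4,L/2]$. On $[0,1]$ we have $|v_j|\lesssim L^{-1/2}$ for $j\in\mathcal G$, and $\sum_{j\in\mathcal G}(v_j\cdot\zeta)^2\gtrsim|\zeta|^2$ for $\zeta\in\R^2$. Moreover,
\begin{equation}\label{e.dict}
|u|\approx|M|,\qquad|u|+|\dot u|\approx|M|+|M'|,\qquad\gamma\,dt\approx dx .
\end{equation}

(iii) There is a real polynomial $P$ of degree $O(k)$ with $\|M-P\|_{C^1}\le1/L$. Also $V([0,1])\lesssim k$.
\end{lemma}

\begin{proof}
(i) On $\Omega$ we have $|t|\le1-1/(2L)$ if $k<K$, and $|t|\le1+1/L$ if $k=K$. In both cases $|t|^j\lesssim e^{-j/(2L)}$ for $j\le n$. This gives the bound on $M$. By \eqref{e.coef},
$$\sum_j|c_j|^pe^{-j/(2L)}\lesssim L^{p\theta+1}+n^{p\theta+1}e^{-n/(4L)}\lesssim L^{p\theta+1},$$
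which gives the bound on $\sum w_j^p$. Cauchy's formula yields $|v_j|\lesssim w_j$ and $\E\|R\|_{C^2}^2\lesssim\int_{\partial\Omega}\E|R|^2\,|dx|\lesssim1$.

(ii) For $j\in\mathcal G$ we have $|\varphi_j|\approx L^{-1/2}$ and $v_j=\varphi_j\cdot(1,\beta j/L)$, where $\beta=L|J_k|/t\in[1,4]$. The first two claims follow. Hence the covariance matrix $\Sigma$ of $(R,R')$ has eigenvalues comparable to $1$. Now \eqref{e.dict} follows from
$$u=\frac M{\Sigma_{11}^{1/2}},\qquad\frac{du}{dx}=\frac{M'}{\Sigma_{11}^{1/2}}-\frac{M\Sigma_{12}}{\Sigma_{11}^{3/2}},\qquad\gamma\,dt=\frac{\sqrt{\det\Sigma}}{\Sigma_{11}}\,dx .$$

(iii) The Taylor coefficients of $M$ at $1/2$ are at most $L^C$ in size, so a Taylor polynomial of degree $O(k)$ works. It has $O(k)$ intervals of monotonicity, and each contributes at most $\int_\R(1+|y|)^{-3/2}dy$ to $\int_0^1|P'|(1+|P|)^{-3/2}dx$. The bound on $V$ follows.
\end{proof}

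We measure the tails of the coefficients by two quantities. With $\psi(y)=\min(y^q,y^{3/2})$, put
$$\tau_k=\E[\xi_*^2;\ \xi_*^2>2^k],\qquad\lambda(T)=T\,\E\psi\Big(\frac{\xi_*}{\sqrt T}\Big)=\E\Big[\xi_*^2\min\Big(\Big(\frac{\xi_*}{\sqrt T}\Big)^{q-2},\Big(\frac{\sqrt T}{\xi_*}\Big)^{1/2}\Big)\Big],$$
and $\lambda_k=\lambda(2^k)$. Summing geometric series inside the expectation gives
\begin{equation}\label{e.lam}
\sum_k\lambda(T_k)\lesssim1\qquad\text{whenever }T_{k+1}\ge2T_k>0 .
\end{equation}
In the same way, for every $h\ge1$,
\begin{equation}\label{e.klam}
\sum_{k\le h}k\lambda_k\lesssim\E\big[\xi_*^2\big(1+\min(h,\log_2^+\xi_*^2)\big)\big]\lesssim1+\sum_{k\le h}\tau_k .
\end{equation}
By Tonelli's theorem, \eqref{e.mom} is equivalent to $\sum k\tau_k<\infty$.

Let $\sigma_j^2=\E[\xi_j^2;\ \xi_j^2\le L]$. For $k\ge k_0$ we have $0\le1-\sigma_j^2\le\tau_k\le1/2$. The use of truncated variances to make errors summable over scales goes back to Friedman, Katz and Koopmans \cite{FKK}, in the central limit theorem. Our main estimate is the following.

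\begin{theorem}\label{t.local}
There is a constant $\alpha>0$ with the following property. Let $k_0\le k\le K$ and $\tilde F=M+\sum_j\tilde\sigma_jG_j\varphi_j$, where $\tilde\sigma_j^2\in[1/2,1]$. For every interval $S\subset[0,1]$,
$$|\E N_F(S)-\E N_{\tilde F}(S)|\lesssim2^{-\alpha k}+\Big(\lambda_k+\max_j|\sigma_j^2-\tilde\sigma_j^2|\Big)\big(1+V(S)\big).$$
\end{theorem}

In the proof we perturb $F$ by the independent affine function
$$H(x)=L^{-1/3}(Z_0+Z_1x).$$

\section{Counting local real roots}\label{s.count}

As in \cite{NV}, we bound the number of roots through anti-concentration of a supremum. Here Lagrange interpolation is enough.

\begin{lemma}\label{l.count}
Let $1\le k\le K$, let $g$ be $F$ or $F+H$, and let $N=N_g([0,1])$. Then $\E N^2\lesssim k^2$, and $\E[N1_E]\lesssim k\,\P(E)+k^{-2}$ for every event $E$.
\end{lemma}

\begin{proof}
We show that for all integers $\ell\ge2$,
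\begin{equation}\label{e.tail}
\P\big(N>C(k+\ell\log\ell)\big)\le2e^{-c\ell}.
\end{equation}
This gives the first claim. The second follows by taking $\ell=\lceil\sqrt k\rceil+1$ and applying Cauchy--Schwarz on the exceptional event. Since $N\le n$, we may assume $\ell\le n/8$.

Any two points of $[0,1]$ have pseudo-hyperbolic distance at most $4/5$ in $\Omega$. Dividing $g$ by a Blaschke product therefore gives $\|g\|_{C^0}\le(4/5)^N\sup_\Omega|g|$. By Lemma~\ref{l.basic} and Markov's inequality, $\P(\sup_\Omega|g|>L^Ce^\ell)\le e^{-\ell}$. It remains to prove
\begin{equation}\label{e.sup}
\P\big(\|g\|_{C^0}\le L^{-C}\ell^{-C\ell}\big)\le e^{-c\ell}.
\end{equation}

First, $\P(|\xi_j-y|\le1/2)\le e^{-c}$ for all $j$ and $y$. For $|y|>2$ this is Chebyshev's inequality. For $|y|\le2$ it follows from $\E[(\xi_j-y)^2;\ |\xi_j-y|>1/2]\ge3/4$ and the uniform integrability of the $\xi_j^2$.

Let $h=\lceil L/(4\ell)\rceil$ and $j_i=N_0+ih$ for $0\le i<\ell$. These indices are at most $N_0+L/4+\ell\le n/2$, so $|c_{j_i}|\gtrsim(L\ell)^{-1/2}$. Condition on $H$ and on all the other $\xi_j$. Suppose that two values $(y_i)$ and $(y_i')$ of the vector $(\xi_{j_i})$ both give $\|g\|_{C^0}\le\eta$. Then the polynomial $Q(z)=\sum_ic_{j_i}(y_i-y_i')z^i$ satisfies
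$$|t^{N_0}Q(t^h)|\le2\eta L^{\theta+1/2}\qquad(t\in J_k).$$
On the right half of $J_k$ we have $t^{N_0}\gtrsim1$ and $t^{h-1}\gtrsim1$. There $t^h$ covers a subinterval of $[0,1]$ of length $\gtrsim h/L\ge1/(4\ell)$. Lagrange interpolation at $\ell$ equally spaced points of this subinterval bounds the coefficients of $Q$, and gives $|y_i-y_i'|\le\eta L^C\ell^{C\ell}$.

So the event in \eqref{e.sup} confines $(\xi_{j_i})$ to a cube of side $1$. Such a cube has probability at most $e^{-c\ell}$.
\end{proof}

\section{Local anti-concentration and smoothing}\label{s.smooth}

For functions on $\R^2$ define
$$\|h\|_*=\sup_a\int(1+|y|)\,|h(a,y)|\,dy+\sup_a\,(1+|a|)^{3/2}\Big|\int h(a,y)\,dy\Big| .$$
Directly from the definition,
\begin{equation}\label{e.shift}
\|h(\cdot-z)\|_*\le(1+|z|)^{3/2}\|h\|_* .
\end{equation}
The exponent $3/2$ could be any number in $(1,2)$. It must exceed $1$ for Lemma~\ref{l.basic}(iii), and be less than $2$ for \eqref{e.lam}.

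\begin{lemma}\label{l.dens}
Let $k\ge k_0$, $x\in[0,1]$ and $W=(H(x),H'(x))$. Let each $X_j$ be $\xi_j$ or $\tilde\sigma_jG_j$, except that one of them may be $0$. Then the density $g$ of $W+\sum X_jv_j(x)$ satisfies $\|g\|_\infty\lesssim1$ and $\|\partial^\beta g\|_*\lesssim1$ for $|\beta|\le3$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the characteristic function of $X_j$. Then $|\chi_j'(y)|\le|y|$ and $|\chi_j''|\le1$. If $X_j=\xi_j$, then
$$|\chi_j(y)-1+y^2/2|\le y^2\,\E[\xi_*^2\min(1,|y|\xi_*)].$$
Hence $|\chi_j(y)|\le e^{-y^2/4}$ for $|y|\le c$, for all but the exceptional index.

We have $\hat g(\zeta)=\E e^{iW\cdot\zeta}\prod_j\chi_j(v_j\cdot\zeta)$. For $|\zeta|\le c\sqrt L$, Lemma~\ref{l.basic}(ii) bounds the product by $e^{-c|\zeta|^2}$, even after any two factors are deleted. For $|\zeta|\ge c\sqrt L$ we use the first factor. The covariance matrix of $W$ is comparable to $L^{-2/3}$ times the identity, so this factor is at most $e^{-c|\zeta|^{2/3}}$. The product rule and $\sum|v_j|^2\lesssim1$ now show that $\hat g$ and its derivatives of order at most two are $O((1+|\zeta|)^2e^{-c|\zeta|^{2/3}})$.

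In particular, $g$ is bounded. Let $h=\partial^\beta g$. The Fourier transform of $a\mapsto\int h(a,y)\,dy$ is $\hat h(\zeta_1,0)$, so this function is $O((1+|a|)^{-2})$. Finally, by Cauchy--Schwarz, Fourier inversion in $a$, and Plancherel's theorem in $y$,
$$\int(1+|y|)|h(a,y)|\,dy\lesssim\|(1+y^2)h(a,y)\|_{L^2(dy)}\lesssim\int\|(1-\partial_{\zeta_2}^2)\hat h\|_{L^2(d\zeta_2)}\,d\zeta_1\lesssim1 .$$
\end{proof}

Next we show that adding $H$ rarely changes the number of roots. Near-double roots are excluded by a net argument, as in \cite{DHV}. The mean may be very steep, so we adapt the net to the curve $(M,M')$. This step replaces the domination hypotheses.

\begin{lemma}\label{l.smooth}
For $k\ge k_0$ and every interval $S\subset[0,1]$, we have $|\E N_F(S)-\E N_{F+H}(S)|\lesssim L^{-1/13}$.
\end{lemma}

\begin{proof}
Let $\eta=L^{-1/4}$ and $T=L^{1/12}$. The vector $W$ is independent of $F$, and $\P(|W|\le\eta)\ge1/2$. So Lemma~\ref{l.dens} gives, for each $x\in[0,1]$,
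\begin{equation}\label{e.ball}
\P(|F(x)|\le\eta)\lesssim\eta,\qquad\P\big(|F(x)|\le5\eta,\ |F'(x)|\le5\eta\big)\lesssim\eta^2 .
\end{equation}

Take $P$ from Lemma~\ref{l.basic}(iii). Cut $[0,1]$ at the multiples of $\eta/T$. Cut it also wherever $P$ or $P'$ takes a value in $\eta\mathbb Z\cap[-T-3,T+3]$, ignoring either polynomial if it is constant. This produces $O(kT/\eta)$ deterministic intervals.

Suppose that $\|R\|_{C^2}\le T$ and that $|F(x)|,|F'(x)|\le\eta$ at some point $x$. Then $|P(x)|,|P'(x)|\le T+2$. On an interval of the partition containing $x$, each of $P,P',R,R'$ therefore varies by at most $\eta$. At its left endpoint, $|F|,|F'|\le3\eta+2/L\le5\eta$. By \eqref{e.ball} and Chebyshev's inequality,
$$\P\Big(\min_{[0,1]}\max(|F|,|F'|)\le\eta\Big)\lesssim T^{-2}+kT\eta\lesssim kL^{-1/6}.$$

Thus, outside an event of probability $O(kL^{-1/6})$, we have $\max(|F|,|F'|)>\eta$ on $[0,1]$, $|F|>\eta$ at the endpoints of $S$, and $\|H\|_{C^1}\le\eta$. In that case, for every $y\in[0,1]$, the roots of $F+yH$ in $[0,1]$ are simple and avoid the endpoints of $S$. Their number in $S$ is then independent of $y$. By Lemma~\ref{l.count} and Cauchy--Schwarz, the exceptional event contributes $O(k^{3/2}L^{-1/12})$.
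\end{proof}

\section{Lindeberg swapping and the proof of Theorem~\ref{t.local}}\label{s.swap}

Lemma~\ref{l.smooth} also applies to $\tilde F$, after absorbing $\tilde\sigma_j$ into $c_j$. So it suffices to compare $F+H$ with $\tilde F+H$. Let $g_x$ and $\tilde g_x$ be the densities of $W+\sum\xi_jv_j(x)$ and $W+\sum\tilde\sigma_jG_jv_j(x)$.

Conditionally on the $\xi_j$, the process $F+H$ is Gaussian and nondegenerate, and its roots are almost surely simple. Applying the Kac--Rice formula and then averaging over the $\xi_j$, we get
$$\E N_{F+H}(S)=\int_S\int_\R|M'(x)+y|\,g_x(-M(x),y)\,dy\,dx .$$
The same formula holds for $\tilde F+H$ with $\tilde g_x$. Since $\big||M'+y|-|M'|\big|\le|y|$, it follows that
\begin{equation}\label{e.KR}
|\E N_{F+H}(S)-\E N_{\tilde F+H}(S)|\le(1+V(S))\sup_x\|g_x-\tilde g_x\|_* .
\end{equation}

Fix $x$, and let $h_j$ be the density of $W+\sum_{i<j}\tilde\sigma_iG_iv_i+\sum_{i>j}\xi_iv_i$. Then
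$$g_x-\tilde g_x=\sum_j\big(\E h_j(\cdot-\xi_jv_j)-\E h_j(\cdot-\tilde\sigma_jG_jv_j)\big).$$
Write $\partial_z=z\cdot\nabla$. For every $z\in\R^2$, Lemma~\ref{l.dens} and \eqref{e.shift} give
\begin{align}
\|h_j(\cdot-z)-h_j+\partial_zh_j\|_*&\lesssim|z|^{3/2},\label{e.T1}\\
\|h_j(\cdot-z)-h_j+\partial_zh_j-\tfrac12\partial_z^2h_j\|_*&\lesssim|z|^q .\label{e.T2}
\end{align}
Indeed, for $|z|\le1$ we use Taylor's formula with integral remainder, and for $|z|>1$ the triangle inequality.

Apply \eqref{e.T2} to $z=\tilde\sigma_jG_jv_j$, and to $z=\xi_jv_j$ when $\xi_j^2\le L$. Apply \eqref{e.T1} when $\xi_j^2>L$. The constant terms cancel and the linear terms have mean zero. The quadratic terms leave $\frac12(\sigma_j^2-\tilde\sigma_j^2)\partial_{v_j}^2h_j$. Hence
$$\|g_x-\tilde g_x\|_*\lesssim\sum_j\Big(w_j^2|\sigma_j^2-\tilde\sigma_j^2|+w_j^q+w_j^q\,\E[|\xi_j|^q;\xi_j^2\le L]+w_j^{3/2}\,\E[|\xi_j|^{3/2};\xi_j^2>L]\Big).$$
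Since $\psi$ is increasing, the two truncated moments are at most $L^{q/2-1}\lambda_k$ and $L^{-1/4}\lambda_k$ respectively. Lemma~\ref{l.basic}(i) now yields
$$\|g_x-\tilde g_x\|_*\lesssim\max_j|\sigma_j^2-\tilde\sigma_j^2|+L^{1-q/2}+\lambda_k .$$
Insert this into \eqref{e.KR}, and use $V(S)\lesssim k$ for the middle term. This proves Theorem~\ref{t.local} for any $\alpha<\min(1/13,q/2-1)$. \qed

\section{Proof of Theorems~\ref{t.main} and~\ref{t.var}}\label{s.proof}

It suffices to treat one of the four polynomials $f$ and an interval $I\subset[0,1]$. Let $S_k\subset[0,1]$ correspond to $I\cap J_k$. By Lemma~\ref{l.count}, any bounded range of $k$ contributes $O(1)$ to each expected count. So we consider only those $k\ge k_0$ for which $\delta\le\epsilon$ on $J_k$.

\subsection{Proof of Theorem~\ref{t.main}}
Apply Theorem~\ref{t.local} with $\tilde\sigma_j=1$, and use $V\lesssim k$. This gives
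$$|\E N_{p_n}(I)-\E N_{p_{n,G}}(I)|\lesssim1+\sum_kk(\lambda_k+\tau_k).$$
The sum is finite by \eqref{e.mom} and \eqref{e.klam}. \qed

\subsection{Large mean: proof of Theorem~\ref{t.var}(1)}
Let $R^*=\max_l\|\sum_{j\le l}\xi_j\varphi_j\|_{C^0}$. By \eqref{e.dict}, a root in $S_k$ forces $R^*>16y$, where $y=c\kappa\sqrt k$. The Hoffmann-J\o rgensen inequality for independent Banach-valued summands \cite[Proposition 6.7]{LT} states, in our setting, that for $z>0$,
$$\P(R^*>4z)\le\P(R^*>z)^2+\P\big(\max_j\|\xi_j\varphi_j\|_{C^0}>z\big).$$
Applying it twice gives
$$\P(R^*>16y)\le\P(R^*>y)^4+4\sum_j\P(w_j\xi_*>y).$$
The first term is $O(k^{-4})$ by Doob's inequality and Lemma~\ref{l.basic}(i). For the second,
$$\sum_j\P(w_j\xi_*>y)\le\E\min_{p\in\{3/2,\,q\}}\Big(\frac{\xi_*}y\Big)^p\sum_jw_j^p\lesssim L\,\E\psi\Big(\frac{\xi_*}{\sqrt{kL}}\Big)=\frac{\lambda(k2^k)}k .$$
Lemma~\ref{l.count} gives $\E N_F(S_k)\lesssim k^{-2}+\lambda(k2^k)$, which is summable by \eqref{e.lam}. \qed

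\subsection{Small mean: proof of Theorem~\ref{t.var}(2) and (3)}
Let $\tilde R=\sum\sigma_jG_j\varphi_j$ and $\mathcal E_k=\int_{S_k}(M^2+M'^2)\,dx$, so that $V(S_k)\le1+\mathcal E_k$. Apply Theorem~\ref{t.local} with $\tilde\sigma_j=\sigma_j$, once with mean $M$ and once with mean $0$:
\begin{align}
|\E N_{M+R}(S_k)-\E N_{M+\tilde R}(S_k)|&\lesssim2^{-\alpha k}+\lambda_k+\mathcal E_k,\nonumber\\
|\E N_R(S_k)-\E N_{\tilde R}(S_k)|&\lesssim2^{-\alpha k}+\lambda_k.\label{e.cent}
\end{align}
The two Gaussian counts are given exactly by the main term of \eqref{e.main} for the weights $\sigma_jc_j$. These weights also satisfy \eqref{e.coef}, hence \eqref{e.dict}. Since $|e^{-a^2/2}\Psi(b)-1|\le(a^2+b^2)/2$, the Gaussian counts differ by $O(\mathcal E_k)$. Summing over $k$ and using \eqref{e.lam} and \eqref{e.dict} proves (2).

If the $\xi_j$ are identically distributed, then $\sigma_j$ does not depend on $j$. So $\tilde R$ has the same roots as $\sum G_j\varphi_j$, and summing \eqref{e.cent} proves (3). When $\sup_I\delta$ is small, only a tail of the convergent series occurs. \qed

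\section{Proof of Theorem~\ref{t.sharp}}\label{s.sharp}

The examples use means that oscillate about $k$ times on $J_k$. Let $s=s(z)=\log\frac{1+z}{1-z}$, which maps the unit disk onto the strip $|\operatorname{Im}s|<\pi/2$. For $2\le k<K$, the image of $J_k$ has length $\approx1$, and on it $s=k\log2+O(1)$.

\begin{lemma}\label{l.real}
Let $\nu\ge0$ and $\beta>0$. Let $U$ be analytic on $|\operatorname{Im}s|<2$ and real on $\R$, with $|U(s)|\lesssim e^{\beta|\operatorname{Re}s|}$. Then the Taylor coefficients of $m(z)=(1-z^2)^{-\nu/2}U(s(z))$ satisfy $|b_j|\lesssim(1+j)^{\nu/2+\beta-1}$.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $U'$ obeys the same bound on $|\operatorname{Im}s|<\pi/2$. Since $e^{|\operatorname{Re}s(z)|}\le4/|1-z^2|$, we get $|m'(z)|\lesssim|1-z^2|^{-\nu/2-\beta-1}$. Integrating over $|z|=1-1/(j+1)$ gives $j|b_j|\lesssim j^{\nu/2+\beta}$ for $j\ge1$.
\end{proof}

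On the strip, $|\cos(as^2)|\le e^{4a|\operatorname{Re}s|}$. So $\beta=1/2$ is allowed for $\cos(s^2/10)$ times any analytic factor of polynomial growth. With $\nu=2\rho+1$, this gives $|b_j|\lesssim(1+j)^\rho$.

In each example, $m_n$ is the Taylor polynomial of $m$ of degree $\lfloor n/2\rfloor$. We first fix an interval $I$ with closure in $(0,1)$ and let $n\to\infty$, and then we vary $I$. For the weights \eqref{e.hyp}, the covariance of $r_n$ tends to $(1-tt')^{-\nu}$. Thus, uniformly on $I$,
$$u\to U(s),\qquad\dot u\to2U'(s)/\sqrt\nu,\qquad\gamma\,dt/ds\to\sqrt\nu/2 .$$

\subsection{The moment condition: part (a)}
Take $\xi_*=|\xi_0|$ and $U=\frac12\cos(s^2/10)$. On $J_k$ we have $\sigma_j^2=1-\tau_k$. So Theorem~\ref{t.local} compares $p_n$, up to an error $O(2^{-\alpha k}+k\lambda_k)$, with the Gaussian polynomial that has weights $c_j$ and mean $d_km_n$, where
$$d_k=(1-\tau_k)^{-1/2}\in[1+\tau_k/2,\sqrt2].$$
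Put $\Phi(d)=e^{-d^2U^2/2}\Psi(2dU'/\sqrt\nu)$. For $1\le d\le\sqrt2$ we have $d^2U^2\le1/2$. Since $y\Psi'(y)\ge\Psi(y)-1$,
$$d\,\Phi'(d)\ge e^{-d^2U^2/2}\big(\tfrac12\Psi(2dU'/\sqrt\nu)-1\big)\ge c|U'|-1 .$$
For $k\ge k_1$, with $k_1$ large, this implies $\int_{s(J_k)}\Phi'(d)\,ds\gtrsim k$. Hence $\int_{s(J_k)}(\Phi(d_k)-\Phi(1))\,ds\gtrsim k\tau_k$. For $I=J_{k_1}\cup\dots\cup J_h$, we obtain from \eqref{e.klam}
$$\liminf_{n\to\infty}\big(\E N_{p_n}(I)-\E N_{p_{n,G}}(I)\big)\ge c\sum_{k=k_1}^hk\tau_k-C\Big(1+\sum_{k\le h}\tau_k\Big).$$
Since $\sum k\tau_k=\infty$, the right side tends to infinity with $h$. \qed

\subsection{The range of $\rho$: part (b)}
We use Lemma~\ref{l.real} with $\nu=0$. Take $c_0=1$ and $\xi_j=G_j$ for $j\ge1$, and write $r_n=\xi_0+Y$.

\emph{Case $\rho<-1/2$.} Let $c_j=(1+j)^\rho$, let $\xi_0$ be symmetric with density $\approx(1+|y|)^{-4}$, and let
$$U=(s^2+9)^{1/3}(2+\cos(as^2)).$$
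Then $|b_j|\lesssim(1+j)^{5a-1}$. This is admissible for some $A$, and for $A=0$ if $\rho>-1$ and $a>0$ is small.

By Abel summation and Kolmogorov's inequality, $\sup_{[0,1]}|Y|\le C$ with probability at least $1/2$. For large $i$, we have $-\xi_0/i^{2/3}\in[3/2,5/2]$ with probability $\gtrsim i^{-2}$. When both events occur and $n$ is large, $p_n$ changes sign $\gtrsim i$ times on $i\le s\le i+1$. Since $\sum1/i=\infty$, the expectation $\E N_{p_n}(I)$ is unbounded.

On the other hand, in the limit $n\to\infty$ and for $s\ge1$, we have $\mathcal P\approx1$, $\gamma\,dt\lesssim ds$, $u\gtrsim s^{2/3}$ and $|du/ds|\lesssim s^2$. So the integral in \eqref{e.main} stays bounded.

\emph{Case $\rho=-1/2$.} Let $c_j=j^{-1/2}$ for $j\ge1$, let $\xi_0$ be bounded with $\E\xi_0^3>0$, and let
$$U=(s^2+9)^{1/4}\big(1+\tfrac12\cos(s^2/10)\big).$$
As $n\to\infty$, the covariance of $Y$ tends to $-\log(1-tt')$, and the Kac--Rice integrals over $I$ converge. In the variable $s$, the limiting process has
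$$\sigma^2:=\Var Y=2\log\cosh(s/2),\qquad\operatorname{Cov}(Y,Y')=\tfrac12\tanh(s/2),\qquad\Var Y'=\tfrac14 .$$
Let $s\ge s_0$ with $s_0$ large, so that $\sigma^2=s+O(1)$. Let $\phi$ be the standard normal density. Given $\xi_0=y$, the density of roots at $s$ is
$$\Theta(y)=\frac1\sigma\phi\Big(\frac{U+y}\sigma\Big)D(y),\qquad D(y)=\E|U'-\vartheta(U+y)+\varsigma G|,$$
where $\vartheta=O(1/s)$ and $\varsigma\approx1$. We have $|U'|\lesssim s^{3/2}$, $D(y)=|U'|+O(1+|y|)$, and $D^{(i)}=O(s^{-i})$ for $1\le i\le4$. Therefore
$$\Theta'''(0)=\sigma^{-4}\phi'''(U/\sigma)|U'|+O(s^{-2}),\qquad|\Theta''''(y)|\lesssim(1+|y|)/s .$$
Taylor's formula gives
$$\E\Theta(\xi_0)-\E\Theta(G)=\tfrac16\,\E\xi_0^3\ \sigma^{-4}\phi'''(U/\sigma)\,|U'|+O(1/s).$$
Here $U/\sigma\in[0.4,1.6]$, and on this range $\phi'''(z)=(3z-z^3)\phi(z)\gtrsim1$. So for large $h$, the integral of the last display over $s_0\le s\le h$ is at least $c\sqrt h-C\log h$. This is unbounded. \qed

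\subsection{The Gaussian thresholds: part (c)}
Take Gaussian coefficients with Kac weights. First let
$$U=\Lambda+1+\cos(s^2/10),\qquad\Lambda=\sqrt{2\log(s^2+9)} .$$
Since $s\ge|\log\delta|$ and $U>2\sqrt{\log s}$ on $I_\epsilon$, the hypothesis with $\kappa=2$ holds for large $n$. Let $s_i\approx\sqrt i$ be the $i$th positive minimum point of the cosine. Between $s_i$ and $s_{i+1}$, the function $U$ takes all values in $[\Lambda(s_i),\Lambda(s_i)+2]$. So this range contributes $\gtrsim1/(i\sqrt{\log i})$ to $\int e^{-U^2/2}|U'|\,ds$. The sum over $i$ diverges, so $\E N_{p_n}(I)$ is unbounded.

Next let $U=(s^2+9)^{-1/4}$. Then $\int_0^\infty(|U|^p+|U'|^p)\,ds<\infty$ for $p>2$, while $\int_0^\infty(1-e^{-U^2/2}\Psi(2U'))\,ds=\infty$. \qed

\subsection{The finite variance threshold: part (d)}
Take Kac weights, and put $e_j(t)=t^j/\sqrt{\mathcal P(t)}$. There is an absolute constant $B$ such that $3/B\le\sqrt L\,e_j\le B$ on $J_k$ for all $j<L=2^k$. Let $\omega_k$ be the larger of $k^{1/4}$ and the supremum of $\omega$ on $[1/L,3/L]$. Then $\eta_k:=\omega_k/\sqrt k\to0$.

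Choose a sparse infinite set $\mathcal K$ of large integers with $\sum_{k\in\mathcal K}\eta_k\le1/4$. For $k\in\mathcal K$ put $y_k=B\omega_k2^{k/2}$. Let the $\xi_j$ be i.i.d., with mass $\pi_k=\eta_k/y_k^2$ at each of $\pm y_k$. Place the remaining mass symmetrically at two points so that the variance is $1$.

Given $k\in\mathcal K$, take $I=J_k$ and
$$U=\omega_k\,\frac sk\,\Big(2+B^2\big(1+\cos(s^2/10)\big)\Big).$$
The bound in Lemma~\ref{l.real} is uniform in $k$. For large $n$, on $J_k$ we have $u>\omega_k\ge\omega(\delta)$, and $u$ passes $\gtrsim k$ times from below $2\omega_k$ to above $(B^2+1)\omega_k$.

For $j<L$, let $E_j$ be the event that $j$ is the only index below $L$ with $\xi_j=-y_k$, and that $\sup_{J_k}|\sum_{i\ne j}\xi_ie_i|<\omega_k$. This supremum has bounded second moment, as in Lemma~\ref{l.basic}(i), and $L\pi_k\le1/4$. Hence $\P(E_j)\ge\pi_k/2$. On $E_j$ we have $2\omega_k<-r_n/\sqrt{\mathcal P}<(B^2+1)\omega_k$ throughout $J_k$, so $p_n$ has $\gtrsim k$ roots there. The events $E_j$ are disjoint, and therefore
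$$\E N_{p_n}(J_k)\gtrsim kL\pi_k=\frac1{B^2\eta_k}.$$
This tends to infinity along $\mathcal K$. \qed

\end{document}
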